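\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,xspace,tikz}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BSV}{\textsf{BarterSV}\xspace}
\newcommand{\BSVLP}{\textsf{BarterSV-LP}\xspace}
\newcommand{\BDR}{\textsc{BarterDR}\xspace}
\newcommand{\CDR}{\textsc{ChainDR}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Barter Exchange via Circulation Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A barter exchange reallocates items among agents who own some items, want
others, and expect to receive about as much value as they give. Luque, Duppala,
Dickerson and Srinivasan gave an efficient randomized algorithm with optimal
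expected utility under which every agent breaks even in expectation and always
loses less than the value of the most valuable item on their lists. We give a
short, self-contained proof of this result. Attaching each agent's items to a
path, in order of value, turns a fractional allocation into a circulation.
Ordinary cycle rounding makes the circulation integral, and one summation by
parts bounds the loss. The same proof applies when agents disagree about the
values of the items.
\end{abstract}

\section{Introduction}

Online communities that swap games, books and other goods trade without money.
A central clearinghouse can serve them better than pairwise deals do, because
a member may give to one person and receive from another. Members will take
part, however, only if what they receive is worth roughly what they hand over.

Luque, Duppala, Dickerson and Srinivasan~\cite{LDDS} model this as \emph{barter
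with shared valuations}, \BSV. They prove that exact balance is NP-hard to
achieve. Their main theorem is that the natural linear program can nevertheless
be rounded, with no loss of expected utility, so that every agent is balanced up
to one item. Their algorithm \BDR keeps an agent exactly balanced for as long as
possible, by rounding several paths at once at rates that depend on the item
values. Finding and coordinating these paths accounts for most of their proof.

We reach the same guarantees by keeping track of \emph{numbers} of items instead
of their values. For each agent and each $k$, consider the number of items given
minus the number received, among the $k$ most valuable items on the agent's
lists. All these counts are flows in a single circulation, so they can all be
rounded with error less than $1$. The agent's loss is a non-negative combination
of the counts, and the coefficients add up to the value of the top item.

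\subsection{Problem formulation: \texorpdfstring{\BSV}{BarterSV}}

We use the model and notation of~\cite{LDDS}. Each item $j$ has a value $v_j>0$.
Each agent $i\in[n]$ has a have-list $H_i$ and a wishlist $W_i$, not both empty.
Transferring $j\in H_i\cap W_{i'}$ from $i$ to $i'$ yields an arbitrary utility
$w(i,i',j)$. All input numbers are rational. An \emph{allocation} is a set of
transfers in which each agent gives each item at most once and receives each
item at most once. \BSV asks for an allocation of maximum total utility in which
every agent gives and receives the same total value. Call this maximum $\OPT$.

Let $L_i=\{\ell_{ij}:j\in H_i\}$ and $R_i=\{r_{ij}:j\in W_i\}$, and give the
vertices $\ell_{ij}$ and $r_{ij}$ the value $v_j$. The bipartite graph
$G=(L,R,E)$ has sides $L=\bigcup_iL_i$ and $R=\bigcup_iR_i$. For each possible
transfer it has an edge $e=(\ell_{ij},r_{i'j})$ of weight $w_e=w(i,i',j)$.
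Allocations are then exactly the matchings of $G$.

\subsection{LP formulation}

Let $N(a)$ be the set of edges at a vertex $a$, and for $y\in\R^E$ write
$y(a)=\sum_{e\in N(a)}y_e$. The \emph{net value loss} of agent $i$ under $y$,
and the largest value on that agent's lists, are
\[
  D_i(y)=\sum_{a\in L_i}v_a\,y(a)-\sum_{a\in R_i}v_a\,y(a),
  \qquad
  v_i^*=\max_{a\in L_i\cup R_i}v_a .
\]
The relaxation \BSVLP is
\begin{subequations}\label{eq:lp}
\begin{align}
  \max\quad & \sum_{e\in E}w_ex_e \\
  \text{subject to}\quad & x(a)\le 1, && a\in L\cup R, \label{eq:cap}\\
  & D_i(x)=0, && i\in[n], \label{eq:barter}\\
  & x_e\ge 0, && e\in E.
\end{align}
\end{subequations}
It is feasible (take $x=0$) and bounded. Its integral solutions are the balanced
allocations, so its optimum satisfies $\OPT_{\mathrm{LP}}\ge\OPT$. Since
$\sum_iD_i(x)=0$ for every $x$, writing $D_i(x)\le0$ in~\eqref{eq:barter} would
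give the same program.

\section{Preliminaries: dependent rounding of circulations}\label{sec:prelim}

A \emph{circulation} on a directed graph assigns a real number, possibly
negative, to each arc so that inflow equals outflow at every node. The following
lemma is standard (see, e.g.,~\cite{BCKM,KP}). We include its proof, and we call
the procedure in it \emph{cycle rounding}.

\begin{lemma}\label{lem:round}
Given a circulation $f$ on a loopless directed graph with $p$ nodes and $q$
arcs, one can sample in $O(pq)$ operations a circulation $F$ such that
$F_e\in\{\lfloor f_e\rfloor,\lceil f_e\rceil\}$ and $\E[F_e]=f_e$ for every arc
$e$.
\end{lemma}

\begin{proof}
Start with $g=f$, and call an arc $e$ \emph{floating} if $g_e$ is not an
integer. By conservation, no node meets exactly one floating arc. So if a
floating arc exists, we can walk along floating arcs, ignoring directions and
never turning straight back, until a node repeats. This gives a simple cycle
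$C$. Let $\chi$ be the circulation that is $+1$ on the arcs that $C$ traverses
forwards, $-1$ on those it traverses backwards, and $0$ elsewhere. Let $\alpha$
and $\beta$ be the least positive numbers for which $g+\alpha\chi$ and
$g-\beta\chi$, respectively, are integral on some arc of $C$. Replace $g$ by
$g+\delta\chi$, where
\begin{equation}\label{eq:step}
  \delta=
  \begin{cases}
    \alpha & \text{with probability } \beta/(\alpha+\beta),\\
    -\beta & \text{with probability } \alpha/(\alpha+\beta).
  \end{cases}
\end{equation}
Then $g$ is still a circulation, each $g_e$ is still in
$[\lfloor f_e\rfloor,\lceil f_e\rceil]$, and fewer arcs are floating. Moreover,
$\delta$ has mean zero given the past. After at most $q$ steps $g$ is integral,
and we output $F=g$. If each node keeps a list of its floating arcs, a step takes
$O(p)$ operations.
\end{proof}

A common denominator of the entries of $f$ remains one for $g$ throughout, so
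the procedure is also polynomial in bit size.

\section{Related work}

Centralized barter has been studied extensively in the setting of kidney
exchange, where clearing the market is a cycle packing problem~\cite{ABS}. The
work closest to ours is~\cite{LDDS}, which introduced \BSV and proved the
guarantees that we reprove. Their algorithm extends the bipartite dependent
rounding of Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{GKPS}. The
step~\eqref{eq:step} and the negative correlation argument in
Appendix~\ref{app:neg} are also those of~\cite{GKPS}. Kang and Payor~\cite{KP}
give faster implementations of cycle rounding.

Controlling a weighted sum by sorting and then rounding counts is a known idea.
Shmoys and Tardos~\cite{ST} use it for generalized assignment, and
Knuth~\cite{Knuth} uses a flow network to round partial sums. Our argument is
modeled most closely on the \emph{utility guarantee} of Budish, Che, Kojima and
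Milgrom~\cite{BCKM}. They implement a fractional assignment while rounding, for
every $k$, the number of objects that an agent obtains among their $k$
favorites. Sorted chains of nodes also appear in the recent flow networks of
Aziz et al.~\cite{Aziz}.

What we add is the observation that barter fits this method once an agent's
have-list and wishlist are merged into \emph{one} sorted list, with opposite
signs. Treating the two lists separately would incur one item of error for each.
We use none of the results above as a black box.

\section{Outline of our contributions and the paper}

We prove the main theorem of~\cite{LDDS} (Theorem~1 there), with our algorithm
\CDR in place of \BDR.

\begin{theorem}\label{thm:main}
On any \BSV instance, \CDR runs in polynomial time and returns a random
allocation $X$ of expected utility $\OPT_{\mathrm{LP}}\ge\OPT$. For every agent
$i$, we have $\E[D_i(X)]=0$, and $|D_i(X)|<v_i^*$ with probability $1$.
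\end{theorem}

We also recover their dependent rounding properties (Theorem~3 there) and their
bound on the rounding time. Put $\nu=|L|+|R|$.

\begin{theorem}\label{thm:dr}
\CDR rounds any feasible solution $x$ of \BSVLP, in $O(\nu(\nu+|E|))$
operations, to a vector $X\in\{0,1\}^E$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{(P\arabic*)}}]
  \item\label{P1} $\Pr(X_e=1)=x_e$ for every edge $e$.
  \item\label{P2} $X(a)\in\{\lfloor x(a)\rfloor,\lceil x(a)\rceil\}$ for every
    vertex $a$.
  \item\label{P3} $\Pr(X_e=b\text{ for all }e\in S)\le\prod_{e\in S}\Pr(X_e=b)$
    for every vertex $a$, every $S\subseteq N(a)$ and $b\in\{0,1\}$.
\end{enumerate}
\end{theorem}

The proof in~\cite{LDDS} first removes cycles from the support. It then builds
``connected component cycles and walks'' with two search routines and an
uncrossing step, chooses signs by a parity argument, scales the updates by item
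values, and follows each agent until only one of their vertices is fractional.
Our proof needs none of these steps. The network is built once, and the rounding
procedure does not look at agents or values.

\paragraph{Outline of the paper.}
Section~\ref{sec:alg} describes \CDR and proves Theorem~\ref{thm:main}.
Section~\ref{sec:ext} allows multiple copies of items and individual valuations.
Appendix~\ref{app:neg} proves Theorem~\ref{thm:dr}, which is not needed for
Theorem~\ref{thm:main}.

\section{\texorpdfstring{\CDR}{ChainDR}: dependent rounding algorithm for
\texorpdfstring{\BSV}{BarterSV}}\label{sec:alg}

\paragraph{Notation.}
For $y\in\R^E$, let $\bar y(a)=y(a)$ if $a\in L$ and $\bar y(a)=-y(a)$ if
$a\in R$. List the vertices of $L_i\cup R_i$ as $a_{i,1},\dots,a_{i,m_i}$ in
non-increasing order of value, breaking ties arbitrarily. Define the prefix
counts
\[
  S_{i,k}(y)=\bar y(a_{i,1})+\dots+\bar y(a_{i,k}),\qquad 1\le k\le m_i .
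\]

\subsection{Construction of the network}

Direct the edges of $G$ from $L$ to $R$, and add a root node $o$. For each agent
$i$, add nodes $c_{i,1},\dots,c_{i,m_i}$, put $c_{i,m_i+1}=o$, and add the arcs
\[
  c_{i,k}\to a_{i,k}
  \qquad\text{and}\qquad
  c_{i,k+1}\to c_{i,k},
  \qquad 1\le k\le m_i .
\]
Call the result $G^+$ (see Figure~\ref{fig:chain}). It has $2\nu+1$ nodes and
$|E|+2\nu$ arcs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,x=2.2cm,y=1.5cm,
  nd/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
  \foreach \z in {1,2,3,4}{
    \node[nd] (c\z) at (\z,1) {$c_{i,\z}$};
    \node[nd] (a\z) at (\z,0) {$a_{i,\z}$};
  }
  \node[nd] (o) at (5,1) {$o$};
  \draw[->] (o)  -- node[above]{$1$} (c4);
  \draw[->] (c4) -- node[above]{$0$} (c3);
  \draw[->] (c3) -- node[above]{$-1$} (c2);
  \draw[->] (c2) -- node[above]{$-\frac12$} (c1);
  \draw[->] (c1) -- node[right]{$-\frac12$} (a1);
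  \draw[->] (c2) -- node[right]{$-\frac12$} (a2);
  \draw[->] (c3) -- node[right]{$1$} (a3);
  \draw[->] (c4) -- node[right]{$1$} (a4);
  \draw[->,dashed] (1,-0.85) -- node[right]{$\frac12$} (a1);
  \draw[->,dashed] (2,-0.85) -- node[right]{$\frac12$} (a2);
  \draw[->,dashed] (a3) -- node[right]{$1$} (3,-0.85);
  \draw[->,dashed] (a4) -- node[right]{$1$} (4,-0.85);
\end{tikzpicture}
\caption{One agent's part of $G^+$, for Example~1 of~\cite{LDDS}. Dashed arcs
belong to $E$. The agent receives half of each of two items worth $20$ and gives
two items worth $10$. Rounding $G$ alone may leave the agent with nothing. Here
the arc carrying $-1$ is already integral, so the agent always receives exactly
one of the two expensive items.}
\label{fig:chain}
\end{figure}

\begin{lemma}\label{lem:extend}
Every $y\in\R^E$ extends to a unique circulation on $G^+$. This circulation
carries $\bar y(a_{i,k})$ on $c_{i,k}\to a_{i,k}$ and $S_{i,k}(y)$ on
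$c_{i,k+1}\to c_{i,k}$.
\end{lemma}

\begin{proof}
The net outflow from $a_{i,k}$ along $E$ is $\bar y(a_{i,k})$. So conservation
at $a_{i,k}$ holds if and only if $c_{i,k}\to a_{i,k}$ carries this amount.
Given that, conservation at $c_{i,1},c_{i,2},\dots,c_{i,m_i}$ in turn holds if
and only if each arc $c_{i,k+1}\to c_{i,k}$ carries $S_{i,k}(y)$. Finally, the
net outflow from $o$ is then
$\sum_iS_{i,m_i}(y)=\sum_{a\in L}y(a)-\sum_{a\in R}y(a)=0$.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\CDR}\label{alg:cdr}
Compute an optimal solution $x$ of \BSVLP.\;
Extend $x$ to a circulation $f$ on $G^+$ (Lemma~\ref{lem:extend}).\;
Round $f$ to an integral circulation $F$ (Lemma~\ref{lem:round}).\;
Return the restriction $X$ of $F$ to $E$.\;
\end{algorithm}

\subsection{Algorithm analysis}

\begin{lemma}\label{lem:key}
For any $x\in\R^E$ with $x\ge0$, lines 2--4 of \CDR return an integral vector
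$X\ge0$ with $\E[X]=x$. With probability $1$, every vertex $a$ and every agent
$i$ satisfy
\[
  X(a)\in\{\lfloor x(a)\rfloor,\lceil x(a)\rceil\}
  \qquad\text{and}\qquad
  |D_i(X)-D_i(x)|<v_i^* .
\]
\end{lemma}

\begin{proof}
The first sentence is Lemma~\ref{lem:round} on the arcs of $E$. By uniqueness in
Lemma~\ref{lem:extend}, $F$ is the circulation that extends $X$. So
Lemma~\ref{lem:round} on the remaining arcs gives
\[
  |X(a)-x(a)|<1
  \qquad\text{and}\qquad
  |S_{i,k}(X)-S_{i,k}(x)|<1 .
\]
As $X(a)$ is an integer, the first inequality is the claim about degrees.

Fix an agent $i$. Let $u_k$ be the value of $a_{i,k}$, and put $u_{m_i+1}=0$.
For every $y\in\R^E$, summation by parts gives
\[
  D_i(y)=\sum_{k=1}^{m_i}u_k\,\bar y(a_{i,k})
        =\sum_{k=1}^{m_i}(u_k-u_{k+1})\,S_{i,k}(y).
\]
The coefficients $u_k-u_{k+1}$ are non-negative and sum to $u_1=v_i^*>0$. Hence
\[
  |D_i(X)-D_i(x)|
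  \le\sum_{k=1}^{m_i}(u_k-u_{k+1})\,|S_{i,k}(X)-S_{i,k}(x)|
  <v_i^* . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each line of \CDR takes polynomial time. Apply Lemma~\ref{lem:key} to the
optimal solution $x$. Since $X(a)\le\lceil x(a)\rceil\le1$ for all $a$, the
vector $X$ is an allocation. Since $D_i(x)=0$, we have $|D_i(X)|<v_i^*$. Since
$\E[X]=x$, linearity gives $\E[\sum_ew_eX_e]=\OPT_{\mathrm{LP}}$ and
$\E[D_i(X)]=D_i(x)=0$.
\end{proof}

\section{Extension to multiple copies and individual valuations}\label{sec:ext}

Lemma~\ref{lem:key} uses neither the bound $x(a)\le1$ nor the fact that the two
ends of an edge have the same value. We may therefore give each vertex $a$ an
integer capacity $\eta_a\ge1$, the number of copies owned or wanted, and its own
value $v_a>0$, the worth of the item to that agent. An allocation is now an
integral vector $X\ge0$ with $X(a)\le\eta_a$ for all $a$. Multiple copies are
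handled in~\cite{LDDS} by splitting vertices. Individual valuations are left
there as future work, because \BDR needs all items on a path to have the same
value.

\begin{corollary}\label{cor:ext}
Theorem~\ref{thm:main} holds with capacities written in binary and with
individual valuations, where~\eqref{eq:cap} becomes $x(a)\le\eta_a$.
If~\eqref{eq:barter} is also relaxed to $D_i(x)\le0$, then the expected utility
is the optimum of the relaxed program, $\E[D_i(X)]\le0$, and $D_i(X)<v_i^*$ with
probability $1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:key} to an optimal solution $x$ of the program in question.
We have $X(a)\le\lceil x(a)\rceil\le\eta_a$, and the other claims follow from
$\E[X]=x$ and $|D_i(X)-D_i(x)|<v_i^*$. The size of $G^+$ does not depend on the
capacities.
\end{proof}

\section{Conclusion}

The one-item guarantee for barter exchange follows from rounding a circulation
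and summing by parts. Item values enter the rounding only through each agent's
ranking of their own lists, which is why they need not be shared. The bound
$v_i^*$ cannot be lowered by a constant factor if the expected utility is to
match that of \BSVLP~\cite{LDDS}. We have not addressed the question, raised in
the same paper, of whether another method can do better when measured against
$\OPT$.

\appendix
\section{Proof of Theorem~\ref{thm:dr}}\label{app:neg}

Lemma~\ref{lem:key} gives $X\in\{0,1\}^E$, \ref{P1} and~\ref{P2}. Sorting the
lists and building $f$ take $O(\nu\log\nu+|E|)$ operations, and
Lemma~\ref{lem:round} on $G^+$ takes $O(\nu(\nu+|E|))$.

For~\ref{P3}, fix $a$, $S\subseteq N(a)$ and $b$, and let $g$ be the current
circulation during cycle rounding. For $e\in S$, put $z_e=g_e$ if $b=1$ and
$z_e=1-g_e$ if $b=0$, so that $z_e\in[0,1]$. Condition on the past and consider
one step. The simple cycle $C$ contains at most two arcs of $S$, since they all
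meet $a$. If it contains at most one, then $\prod_{e\in S}z_e$ is unchanged in
expectation. If it contains two, then both leave $a$ or both enter $a$, so $C$
traverses one forwards and the other backwards. For a suitable naming $e,e'$ of
these arcs, the product $z_ez_{e'}$ becomes $(z_e+\delta)(z_{e'}-\delta)$, whose
mean is $z_ez_{e'}-\E[\delta^2]\le z_ez_{e'}$. The other factors are
non-negative and do not change.

Thus $\E[\prod_{e\in S}z_e]$ never increases. At the start it equals
$\prod_{e\in S}\Pr(X_e=b)$, by~\ref{P1}. At the end it equals
$\Pr(X_e=b\text{ for all }e\in S)$. \qed

\end{document}
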